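\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{A criterion for the Lions--Magenes theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J40; Secondary 35S15, 46E35}
\keywords{Elliptic boundary-value problem, Lions--Magenes theorems, Fredholm
operator, trace operator of negative class, weighted space.}

\begin{document}

\begin{abstract}
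We characterize the quasi-Banach spaces of right-hand sides for which an
elliptic boundary-value problem is Fredholm on the Lions--Magenes graph space.
The solutions belong to Sobolev, Besov, Triebel--Lizorkin or generalized
Sobolev spaces of any order. The criterion is an estimate of finitely many
boundary moments of the right-hand side, and the index is computed in all
cases. For regular problems and coordinate-invariant spaces, the criterion
depends on the problem only through one integer. This determines when Murach's
sufficient condition is necessary and gives the exact range of admissible power
weights.
\end{abstract}

\maketitle

\section{Introduction and statement of the problem}\label{sec1}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with $C^\infty$
boundary $\Gamma$. We study the problem
\begin{equation}\label{bvp}
Au=f\ \text{ in }\Omega,\qquad B_ju=g_j\ \text{ on }\Gamma,\quad j=1,\dots,q,
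\end{equation}
where $A$ and $B_j$ are differential operators of orders $2q\ge2$ and $m_j\ge0$
with smooth complex coefficients. The problem is always \emph{elliptic}: $A$ is
properly elliptic on $\Ob$, and $B=(B_1,\dots,B_q)$ satisfies the Lopatinskii
condition. It is \emph{regular} if, moreover, $B$ is normal and all
$m_j\le2q-1$. Let $m$ be the highest order of a normal derivative occurring in
$B$, and put
$$\ell:=m-2q.$$
For a regular problem, $m=\max m_j$ and $\ell\le-1$. Thus $\ell=-q-1$ for the
Dirichlet problem and $\ell=-1$ for the Neumann problem for the Laplacian.

Let $N$ be the kernel of
$(A,B):C^\infty(\Ob)\to\cC:=C^\infty(\Ob)\times C^\infty(\Gamma)^q$, and let
$M$ be the space of linear functionals on $\cC$ that vanish on its range. Both
are finite-dimensional. For a regular problem, $M$ consists of the functionals
\begin{equation}\label{green}
(f,g)\mapsto(f,v)_\Omega+\sum_{j=1}^q(g_j,C_j^+v)_\Gamma,\qquad v\in N^+.
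\end{equation}
Here $N^+$ is the kernel of the formally adjoint problem, the $C_j^+$ come from
Green's formula, and the brackets are $L_2$ inner products \cite[Ch.~2]{LM}.

Let $E^\sigma(\Omega)$, $\sigma\in\R$, be a scale of distribution spaces with
trace spaces $\partial E^\sigma$. The basic example is $E^\sigma=H^\sigma$,
$\partial E^\sigma=H^{\sigma-1/2}(\Gamma)$; the others are listed in
Section~\ref{sec2}. When $s$ is small, $Bu$ has no meaning for general
$u\in E^{s+2q}(\Omega)$. The remedy of Lions and Magenes is to restrict $Au$.
Given a quasi-Banach space $X$ continuously embedded in $\mathcal D'(\Omega)$,
equip
$$D_{A,X}:=\{u\in E^{s+2q}(\Omega):Au\in X\}$$
with the graph quasi-norm, in which it is complete. Put
\begin{gather*}
D^\infty_{A,X}:=D_{A,X}\cap C^\infty(\Ob),\qquad X^\infty:=X\cap C^\infty(\Ob),\\
\cG:=\bigoplus_{j=1}^q\partial E^{s+2q-m_j},\qquad\cX:=X\oplus\cG,\qquad
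\cX^\infty:=X^\infty\times C^\infty(\Gamma)^q.
\end{gather*}
With $E$ and $s$ fixed, we call $X$ \emph{admissible} for \eqref{bvp} if
\begin{itemize}
\item[(i)] $D^\infty_{A,X}$ is dense in $D_{A,X}$;
\item[(ii)] $(A,B)$ extends from $D^\infty_{A,X}$ to a bounded operator
$\Lambda:D_{A,X}\to\cX$;
\item[(iii)] $\ker\Lambda=N$, and the range of $\Lambda$ is closed and has a
finite-dimensional complement contained in $\cX^\infty$.
\end{itemize}
If $X^\infty$ is dense in $X$, then (iii) just says that $\Lambda$ is Fredholm
with kernel $N$.

Let $\varrho\in C^\infty(\Ob)$ be positive in $\Omega$ and equal to the
distance to $\Gamma$ near $\Gamma$. The theorems of Lions and Magenes concern
regular problems and the spaces $X=L_2(\Omega)$ and
$X=\varrho^{-s}H^s(\Omega)$. Murach derived both from one result. Write $\cO$
for extension by zero to $\R^n$.

\medskip
\noindent\textbf{Condition I$_s$.} $X^\infty$ is dense in $X$, and
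$\|\cO f\|_{H^s(\R^n)}\le c\|f\|_X$ for $f\in X^\infty$.

\medskip
\noindent\textbf{Theorem M} \cite[Theorem~1]{Mu}. {\it Suppose that \eqref{bvp}
is regular, $E=H$, and $s<0$. Every Hilbert space $X$ subject to Condition
$\mathrm I_s$ is admissible, and the range of $\Lambda$ is the common kernel of
the functionals \eqref{green}. The index equals $\dim N-\dim N^+$ provided that
$\cO X^\infty$ is dense in
$\{w\in H^s(\R^n):\operatorname{supp}w\subset\Ob\}$.}
\medskip

Later work carried such results over to other scales. Mikhailets and Murach
\cite[Secs.~4.4, 4.5]{MM} and Anop, Denk and Murach \cite{ADM} treated
generalized Sobolev spaces. Chepurukhina and Murach treated nonregular problems
in reflexive Besov and Triebel--Lizorkin spaces, with weighted right-hand sides
allowed \cite{CM1}, and then in quasi-Banach ones \cite{CM2}. (They also
consider boundary unknowns and Nikolskii spaces, which we do not.) All these
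results give sufficient conditions on $X$, as does the earlier theorem of
Magenes on the Dirichlet problem \cite[Sec.~6.10]{Ma}. We know of no earlier
characterization of the admissible spaces.

Theorem~\ref{th1} gives such a characterization, together with the index, for
every elliptic problem and every quasi-Banach space $X$. Theorem~\ref{th2}
shows that, for regular problems and spaces invariant under changes of
variables, admissibility depends on the problem only through $\ell$. It follows
that, for $s$ not a half-integer, Condition I$_s$ is exactly what is needed to
handle all regular problems at once. When $\ell<-1$, a strictly weaker
condition takes its place. For example, in the Dirichlet problem with
$s\le-q-1/2$, the space $\varrho^\delta H^s(\Omega)$ is admissible if and only
if $\delta>-s-q-1/2$. The threshold in \cite{Mu,CM1} is $-s-1/2$.

We use Boutet de Monvel's calculus \cite{BM}. The notion of negative class is
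due to Franke and Grubb; see \cite{G1,J}. Dividing a boundary operator by $A$
is a classical device for noncharacteristic boundaries, and here the division
is continued into negative powers of the normal derivative. This replaces
Roitberg's spaces \cite{Ro}, on which \cite{Mu} relies; those spaces were
linked with the calculus by Kozhevnikov \cite{Ko}. The necessity part of
Theorem~\ref{th2} rests on Lemma~\ref{lem4}, which recovers all lower moments
from a single combination of moments by changes of variables.

Section~\ref{sec2} states the results, and Section~\ref{sec3} collects the
known facts we use. The main Theorems~\ref{th1} and~\ref{th2} are proved in
Section~\ref{sec4}, and their applications in Section~\ref{sec5}. The appendix
shows that the invariance assumption cannot be omitted.

\section{Results}\label{sec2}

The symbol $E$ stands for one of the following scales. Each comes with a number
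$\kappa$, the threshold for the existence of traces.
\begin{itemize}
\item $E^\sigma=B^\sigma_{p,\theta}$ with
$\partial E^\sigma=B^{\sigma-1/p}_{p,\theta}(\Gamma)$, or
$E^\sigma=F^\sigma_{p,\theta}$ with
$\partial E^\sigma=B^{\sigma-1/p}_{p,p}(\Gamma)$. Here $0<p,\theta<\infty$ and
$\kappa:=\max\{1/p,\,n/p-n+1\}$. This includes $H^\sigma_p=F^\sigma_{p,2}$,
$1<p<\infty$, and $H^\sigma=H^\sigma_2$.
\item $E^\sigma=H^{\varphi(\tau)\tau^\sigma}$ with
$\partial E^\sigma=H^{\varphi(\tau)\tau^{\sigma-1/2}}(\Gamma)$. Here
$\varphi\in\mathrm{OR}$ and $\kappa:=1/2-\sigma_0(\varphi)$.
\end{itemize}
As in \cite{ADM}, OR is the class of Borel functions
$\varphi:[1,\infty)\to(0,\infty)$ such that
$c_0\lambda^{r_0}\le\varphi(\lambda\tau)/\varphi(\tau)\le c_1\lambda^{r_1}$ for
all $\lambda,\tau\ge1$, with some $c_0,c_1>0$ and $r_0,r_1\in\R$. The supremum
of such $r_0$ is $\sigma_0(\varphi)$, and the norm in $H^\varphi(\R^n)$ is
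$\|\varphi(\langle\xi\rangle)\widehat w\|_{L_2}$, where
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

All spaces over $\Omega$ are defined by restriction from $\R^n$. The
quasi-norms in $E^\sigma(\Omega)$ and $\partial E^\sigma$ are written
$\|\cdot\|_\sigma$ and $|\cdot|_\sigma$. We fix an arbitrary $s\in\R$ and put
$$i_0:=\lceil s-\kappa\rceil.$$

Let $(y,t)\in\Gamma\times[0,t_0)$ be normal coordinates in a thin collar of
$\Gamma$, on which $\varrho=t$. Put $\gamma_iu:=\partial_t^iu|_{t=0}$ for
$i\ge0$. We extend this sequence to negative $i$. Take a real
$\zeta\in C_0^\infty(-t_0,t_0)$ and $\vartheta\in C_0^\infty(\R^{n-1})$, both
equal to $1$ near the origin. Take also finitely many real
$\chi_\nu\in C^\infty(\Gamma)$, each supported in a chart, with
$\sum\chi_\nu^2=1$. Using these charts, define the mollifier
$J_th:=\sum_\nu\chi_\nu\,\vartheta(tD_y)(\chi_\nu h)$, and let $J_t'$ be its
transpose. The \emph{boundary moments} of $f\in C^\infty(\Ob)$ are
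\begin{equation}\label{moment}
\gamma_{-k-1}f:=\frac{(-1)^{k+1}}{k!}\int_0^{t_0}t^k\zeta(t)\,
J_t'f(\cdot,t)\,dt,\qquad k=0,1,\dots
\end{equation}

In the collar write $A=\sum_{a=0}^{2q}A_a(t)\partial_t^a$ and
$B_j=\sum_{b=0}^mB_{j,b}\gamma_b$, where $A_a(t)$ and $B_{j,b}$ are
differential operators on $\Gamma$. Put $B_{j,b}:=0$ for $b<0$. Define
operators $U_{j,i}$, $i\le\ell$, by
\begin{equation}\label{div}
\sum_{\substack{i\le\ell,\ 0\le a\le2q,\ l\ge0\\ i+a-l=b}}
\binom il\,U_{j,i}\,A_a^{(l)}(0)=B_{j,b},\qquad b=m,m-1,\dots,
\end{equation}
where $\binom il=i(i-1)\cdots(i-l+1)/l!$. The left-hand side is
$U_{j,b-2q}A_{2q}(0)$ plus finitely many terms with $i>b-2q$, and $A_{2q}(0)$
is a nowhere vanishing function. Hence \eqref{div} determines the $U_{j,i}$ one
after another. By induction, $U_{j,i}$ is a differential operator on $\Gamma$
of order at most $m_j-2q-i$. Set
$$U_j:=\sum_{i_0\le i\le\ell}U_{j,i}\gamma_i,\qquad U:=(U_1,\dots,U_q),$$
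an empty sum being zero.

\begin{theorem}\label{th1}
A quasi-Banach space $X\hookrightarrow\mathcal D'(\Omega)$ is admissible for
the elliptic problem \eqref{bvp} if and only if $X^\infty$ is dense in $X$ and,
for some $c>0$,
\begin{equation}\label{crit}
\|f\|_s+\sum_{j=1}^q|U_jf|_{s+2q-m_j}\le c\|f\|_X,\qquad f\in X^\infty.
\end{equation}
In that case, let $M_X$ be the space of restrictions to $\cX^\infty$ of the
functionals from $M$. Its elements extend continuously to $\cX$, their common
kernel is the range of $\Lambda$, and
$\operatorname{ind}\Lambda=\dim N-\dim M_X$.
\end{theorem}

By \eqref{green}, the index of a regular problem is therefore
$\dim N-\dim N^++\dim N_X^+$, where
$$N_X^+:=\{v\in N^+:\ C_j^+v=0\text{ for all }j,\ \
(f,v)_\Omega=0\text{ for all }f\in X^\infty\}.$$
The density assumption at the end of Theorem M forces $N_X^+=\{0\}$.

The next condition does not involve the coefficients of the problem.

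\medskip
\noindent\textbf{Condition I$_{s,\ell}$.} $X^\infty$ is dense in $X$ and, for
some $c>0$,
$$\|f\|_s+\sum_{i_0\le i\le\ell}|\gamma_if|_{s-i}\le c\|f\|_X,
\qquad f\in X^\infty.$$

Let $\mathfrak G$ be the group of $C^\infty$ diffeomorphisms of $\Ob$ that fix
every point of $\Gamma$, and let $\Phi^*u:=u\circ\Phi$. We call $X$
\emph{invariant} if $\Phi^*X\subset X$ for all $\Phi\in\mathfrak G$. A change
of variables $\Phi\in\mathfrak G$ turns $(A,B)$ into
$$(A_\Phi,B_\Phi):=\bigl((\Phi^*)^{-1}A\Phi^*,\,B\Phi^*\bigr).$$
It preserves ellipticity, regularity and all the orders.

\begin{theorem}\label{th2}
Condition $\mathrm I_{s,\ell}$ implies that $X$ is admissible for every
elliptic problem with $m-2q\le\ell$. Conversely, let \eqref{bvp} be regular and
$\ell=m-2q$. Then each of the following implies Condition $\mathrm I_{s,\ell}$:
\begin{itemize}
\item[(a)] $X$ is admissible for $(A_\Phi,B_\Phi)$ for all $\Phi$ in a certain
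finite set $\mathfrak F\subset\mathfrak G$, which depends only on $\Omega$,
$\ell$ and $i_0$;
\item[(b)] $X$ is invariant and is admissible for the one problem \eqref{bvp}.
\end{itemize}
\end{theorem}

Our condition has a dual form, which links it with Condition I$_s$.

\begin{theorem}\label{th3}
Let $E$ be a Besov or Triebel--Lizorkin scale with $1<p,\theta<\infty$, and let
$E_*$ be the scale with the conjugate exponents $p',\theta'$. Let $s<1/p$ and
$k:=-\ell-1\ge0$, and let $X^\infty$ be dense in $X$. Suppose that
\begin{equation}\label{dual}
|(f,v)_\Omega|\le c\|f\|_X\|v\|_{E_*^{-s}(\Omega)}
\end{equation}
for all $f\in X^\infty$ and all $v\in C^\infty(\Ob)$ with $\gamma_iv=0$ for
$0\le i<k$. Then Condition $\mathrm I_{s,\ell}$ holds. The converse is true if
$E=H_p$ and $s-1/p\notin\Z$.
\end{theorem}

For $E=H$ and $k=0$, inequality \eqref{dual} is by duality the inequality of
Condition I$_s$. For $k>0$ it admits data that need not be integrable near
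$\Gamma$. For instance, $X=L_1(\Omega,\varrho^kdx)$ satisfies \eqref{dual} when
$s<-k-n/p'$, because $|v|\le c\varrho^k\|v\|_{C^k(\Ob)}$.

\begin{corollary}\label{cor1}
Let $E=H$, $s<0$ and $s+1/2\notin\Z$. A quasi-Banach space
$X\hookrightarrow\mathcal D'(\Omega)$ is admissible for all regular elliptic
problems if and only if it satisfies Condition $\mathrm I_s$. For invariant $X$
this is also equivalent to admissibility for the Neumann problem for the
Laplacian.
\end{corollary}

We turn to concrete spaces.

\begin{theorem}\label{th4}
\textup{(a)} Let $\widetilde E$ be any of our scales, with threshold
$\widetilde\kappa$. If $X=\widetilde E^\lambda(\Omega)\subset E^s(\Omega)$ and
$\lambda>\ell+\widetilde\kappa$, then $X$ satisfies Condition
$\mathrm I_{s,\ell}$.

\textup{(b)} Let $\ell\le-1$, $E^s=H^\psi$ and $X=H^\eta(\Omega)$, where
$\psi,\eta\in\mathrm{OR}$. Then Condition $\mathrm I_{s,\ell}$ is equivalent to
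\begin{equation}\label{OR}
\sup_{R\ge1}\ \psi(R)^2R^{-2\ell-1}
\int_R^\infty\frac{\tau^{2\ell}}{\eta(\tau)^2}\,d\tau<\infty.
\end{equation}
\end{theorem}

Part (a) yields sufficient conditions of the kind found in \cite{ADM,CM2}. In
particular it covers the pairs of spaces in \cite[Theorem~4.1]{ADM}, where
$H^\eta(\Omega)\subset H^\psi(\Omega)$ and $\sigma_0(\eta)>-1/2$. Part (b)
finds all the pairs for which that theorem holds. The integral in \eqref{OR} is
of the type familiar from H\"ormander's trace theorem \cite[Sec.~2.2]{H}.

\begin{theorem}\label{th5}
Let $E=H$, $\ell\le-1$, $s\le\ell+1/2$ and $\delta\in\R$. For
$X=\varrho^\delta H^s(\Omega)$, with the norm $\|\varrho^{-\delta}f\|_s$,
Condition $\mathrm I_{s,\ell}$ is equivalent to
\begin{equation}\label{weight}
\delta>\ell+1/2-s.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor2}
For each regular problem, the spaces in Theorems \textup{\ref{th4}(b)} and
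\textup{\ref{th5}} are admissible exactly when \eqref{OR} and \eqref{weight},
respectively, hold with $\ell=\max m_j-2q$. The index is then
$\dim N-\dim N^+$.
\end{corollary}

\begin{remark}
At negative half-integers $\sigma$, the space called $H^\sigma(\Omega)$ in
\cite{LM,Mu} is narrower than ours. This accounts for the endpoint cases in
\cite[Corollaries 1, 2]{Mu}; the spaces $X$ used there satisfy Condition I$_s$
and so are covered by Theorem~\ref{th3}. Under the hypotheses of Theorem M, the
two conventions give the same $D_{A,X}$. Indeed, our $\Lambda$ extends the
operator of \cite{Mu} and has the same kernel and range.
\end{remark}

\section{Auxiliary propositions}\label{sec3}

Fix a smooth positive measure $\mu$ on $\Ob$ that equals $dS(y)\,dt$ in the
collar. We write $\langle\cdot,\cdot\rangle$ for the bilinear pairings defined
by $\mu$ on $\Omega$ and by $dS$ on $\Gamma$. A prime on an operator denotes
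its transpose, and $\lesssim$ denotes an inequality up to a constant factor.

Let $\Psi^d$ be the set of pseudodifferential operators on $\Gamma$ with
symbols in $S^d_{1,0}$. Let $\cP^d$ be the set of Poisson operators
$K:C^\infty(\Gamma)\to C^\infty(\Ob)$ of order $d$. Up to operators with smooth
kernels, these are locally of the form
$$Kh(y,t)=\int e^{\mathrm iy\cdot\xi}\,\mathsf k(y,t,\xi)\widehat h(\xi)\,d\xi,
\qquad|t^a\partial_t^b\partial_y^\beta\partial_\xi^\alpha\mathsf k|
\lesssim\langle\xi\rangle^{d-a+b-|\alpha|}.$$

\begin{proposition}[\cite{BM}, {\cite[Ch.~2]{G2}}]\label{p1}
Let $K\in\cP^d$, $S\in\Psi^e$, $\Phi\in\mathfrak G$, and let $P$ be a
differential operator of order $e$ on $\Ob$. Then $KS,PK\in\cP^{d+e}$,
$\Phi^*K\in\cP^d$, and $\gamma_iK\in\Psi^{d+i}$ for $i\ge0$.
\end{proposition}

\begin{proposition}[{\cite[Theorem~1.1]{J}}]\label{p2}
Let $S\in\Psi^d$, $K\in\cP^d$ and $i\ge0$. The following operators are bounded:
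\begin{align*}
&S:\partial E^{\sigma+d}\to\partial E^\sigma,\quad
K:\partial E^{\sigma+d}\to E^\sigma(\Omega)&&\text{for all }\sigma\in\R,\\
&\gamma_i:E^\sigma(\Omega)\to\partial E^{\sigma-i}&&\text{for }\sigma>i+\kappa,\\
&K':E^\sigma(\Omega)\to\partial E^{\sigma-d+1}&&\text{for }\sigma>\kappa-1.
\end{align*}
\end{proposition}

We also use the standard properties of the scales \cite{T2,J}. Smooth functions
are dense in each space, and each space lies between $H^\lambda$ and
$H^{-\lambda}$ for large $\lambda$. Diffeomorphisms, differential operators,
and pseudodifferential operators on $\R^n$ act boundedly, with the usual shift
of $\sigma$. There is one linear extension operator
$\mathcal E:E^\sigma(\Omega)\to E^\sigma(\R^n)$ that is bounded for all
$\sigma$ \cite{Ry}; in particular it preserves smoothness. For the scales
$H^\varphi$, these mapping properties and Proposition~\ref{p2} follow from the
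Sobolev case. The reason is that $H^\varphi$ is obtained from $H^{r_0}$ and
$H^{r_1}$ by interpolation with a function parameter whenever
$r_0<\sigma_0(\varphi)$ and $r_1$ is large \cite[Sec.~5]{ADM}.

\begin{proposition}[\cite{BM,G1}]\label{p3}
For an elliptic problem \eqref{bvp} there are $K_j\in\cP^{-m_j}$ such that,
with $Kg:=\sum K_jg_j$, the operators $AK$ and $BK-I$ have smooth kernels.
Moreover, for every $\sigma$ and all large integers $\lambda$,
\begin{equation}\label{apriori}
\|v\|_{H^\lambda(\Omega)}\lesssim\|Av\|_{H^\lambda(\Omega)}+
\sum_j\|B_jv\|_{H^\lambda(\Gamma)}+\|v\|_\sigma,\qquad v\in C^\infty(\Ob).
\end{equation}
\end{proposition}

Here $K$ is the Poisson part of a parametrix, and \eqref{apriori} is a weakened
form of the classical a priori estimate. Finally, recall that the open mapping
and closed graph theorems hold in quasi-Banach spaces.

\section{Proofs of the main results}\label{sec4}

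\subsection{Expansion of trace operators}
For $k\ge0$ put $L_kh(y,t):=\zeta(t)\,t^k(J_th)(y)/k!$. The symbol
$t^k\zeta(t)\vartheta(t\xi)$ is supported in $t\lesssim\langle\xi\rangle^{-1}$
and satisfies the estimates of Section~\ref{sec3} with $d=-k$. Since
$\vartheta=1$ near $0$, we have
\begin{equation}\label{L}
L_k\in\cP^{-k},\qquad\gamma_iL_k=\delta_{ik}I\ \ (i\ge0),\qquad
\gamma_{-k-1}=(-1)^{k+1}L_k'.
\end{equation}

Let $\cT^d$ be the set of operators $C^\infty(\Ob)\to C^\infty(\Gamma)$ of the
form
$$T=\sum_{i\ge0}S_i\gamma_i+K',\qquad S_i\in\Psi^{d-i},\quad K\in\cP^{d+1},$$
where the sum is finite. This representation is unique: the restriction of $T$
to $C_0^\infty(\Omega)$ determines $K$, and then $S_i=(T-K')L_i$. Define the
\emph{coefficients} of $T$ by
$$c_i(T):=S_i\quad(i\ge0),\qquad
c_{-k-1}(T):=(-1)^{k+1}(\gamma_kK)'\quad(k\ge0).$$
By \eqref{L}, $\gamma_i\in\cT^i$ and $c_b(\gamma_i)=\delta_{bi}I$ for all
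$b,i\in\Z$. If $S\in\Psi^e$, then $ST\in\cT^{d+e}$ and $c_b(ST)=Sc_b(T)$. We
say that $T$ has \emph{class} $r\in\Z$ if $c_b(T)=0$ for all $b\ge r$.

The first lemma is known \cite{G1,J}; we prove it in the present notation.

\begin{lemma}\label{lem1}
If $T\in\cT^d$ has class $r$ and $\sigma>r-1+\kappa$, then $T$ extends to a
bounded operator $E^\sigma(\Omega)\to\partial E^{\sigma-d}$.
\end{lemma}

\begin{proof}
For $r\ge0$ this is Proposition~\ref{p2}. Let $k:=-r>0$. Then $T=K'$, and all
derivatives of $Kh$ of order less than $k$ vanish on $\Gamma$. Write
$(1-\Delta)^k=\sum_{|\alpha|\le k}a_\alpha\partial^{2\alpha}$. For
$f\in C^\infty(\Ob)$ put
$f_\alpha:=a_\alpha\bigl(\partial^\alpha(1-\Delta)^{-k}\mathcal Ef\bigr)|_\Omega$.
Then $f=\sum\partial^\alpha f_\alpha$ and
$\|f_\alpha\|_{\sigma+k}\lesssim\|f\|_\sigma$. Integration by parts in
$\langle\partial^\alpha f_\alpha,Kh\rangle$ produces no boundary terms. Hence
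$Tf=\sum K_\alpha'f_\alpha$, where
$K_\alpha:=(\partial^\alpha)'K\in\cP^{d+k+1}$. Since $\sigma+k>\kappa-1$,
Proposition~\ref{p2} completes the proof.
\end{proof}

As $s>i_0-1+\kappa$, operators of class $i_0$ are bounded on $E^s(\Omega)$, and
operators of class $i_0+2q$ are bounded on $E^{s+2q}(\Omega)$. In particular,
Condition I$_{s,\ell}$ gives $|\gamma_if|_{s-i}\lesssim\|f\|_X$ for \emph{all}
$i\le\ell$. The condition is also independent of the choice of
$\zeta,\vartheta,\chi_\nu$ and the charts, since another choice changes
$\gamma_i$ by an element of $\cT^i$ with zero coefficients.

\begin{lemma}\label{lem2}
Let $P(t)$ be a smooth family of differential operators of order $e$ on
$\Gamma$. For integers $i$ and $a\ge0$, the operator
$T:=\gamma_iP(t)\partial_t^a$ belongs to $\cT^{i+a+e}$ and has class $i+a+1$.
Moreover,
$$c_{i+a-l}(T)=\binom il P^{(l)}(0),\qquad l\ge0.$$
\end{lemma}

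\begin{proof}
For $i\ge0$ this is Leibniz's formula. Let $i=-k-1$, and suppose first that
$a=0$. Then $T=(-1)^{k+1}(P(t)'L_k)'$. By \eqref{L}, $\gamma_bP(t)'L_k$ is zero
for $0\le b<k$ and equals $\binom{k+l}lP^{(l)}(0)'$ for $b=k+l$. The assertion
follows because $(-1)^l\binom{k+l}l=\binom il$.

If the values of a Poisson operator $K$ are supported in
$\Gamma\times\operatorname{supp}\zeta$, then integration by parts gives
$K'\partial_t=-(\gamma_0K)'\gamma_0-(\partial_tK)'$. Also
$\gamma_b\partial_t=\gamma_{b+1}$ for $b\ge0$. So each factor $\partial_t$ on
the right raises the order by one, and $c_b(T\partial_t)=c_{b-1}(T)$ for all
$b\in\Z$. Induction on $a$ finishes the proof.
\end{proof}

\subsection{Reduction of the problem}
Put $V_j:=B_j-U_jA$ and $V:=(V_1,\dots,V_q)$, so that
\begin{equation}\label{BUV}
Bu=UAu+Vu,\qquad u\in C^\infty(\Ob).
\end{equation}
By Lemma~\ref{lem2}, $V_j\in\cT^{m_j}$ and $c_b(V_j)=0$ for $b>m$. If
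$i_0+2q\le b\le m$, only indices $i\ge i_0$ occur in \eqref{div}, and that
equation says that $c_b(U_jA)=c_b(B_j)$. Thus $V_j$ has class $i_0+2q$. By
Lemma~\ref{lem1} we obtain a bounded operator
$$\Lambda_0:=(A,V):E^{s+2q}(\Omega)\to\cY:=E^s(\Omega)\oplus\cG.$$
The next lemma is an instance of the Fredholm theory for problems of negative
class \cite{G1,J}. We give a direct proof that covers all our scales.

\begin{lemma}\label{lem3}
The operator $\Lambda_0$ has kernel $N$ and a closed range of finite
codimension. If $\Lambda_0u\in\cC$, then $u\in C^\infty(\Ob)$.
\end{lemma}

\begin{proof}
Call an operator \emph{smoothing} if it acts continuously into the relevant
space of $C^\infty$ functions. Extend $A$ to an elliptic operator near $\Ob$.
Let $Q$ be a properly supported parametrix of the extension, and let $\chi$ be
a cutoff function equal to $1$ near $\Ob$. Then
$R_0f:=(Q\chi\mathcal Ef)|_\Omega$ defines a bounded operator
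$E^s(\Omega)\to E^{s+2q}(\Omega)$. It preserves smoothness, and $AR_0-I$ is
smoothing.

Take $K$ from Proposition~\ref{p3}. By \eqref{BUV},
\begin{equation}\label{VK}
VK-I=(BK-I)-UAK\quad\text{is smoothing.}
\end{equation}
Define $\mathcal R(f,g):=R_0f+Kh$, where $h:=g-VR_0f$. The operator
$\mathcal R:\cY\to E^{s+2q}(\Omega)$ is bounded and maps $\cC$ into
$C^\infty(\Ob)$. We have $\Lambda_0\mathcal R=I+\mathcal S$, where
$$\mathcal S(f,g)=\bigl((AR_0-I)f+AKh,\ (VK-I)h\bigr)$$
is smoothing.

Choose $\lambda$ so that
$\mathcal H:=H^\lambda(\Omega)\oplus H^\lambda(\Gamma)^q\hookrightarrow\cY$.
Since $\mathcal S$ is compact on $\mathcal H$, the space
$(I+\mathcal S)\mathcal H$ is closed and of finite codimension in $\mathcal H$.
A vector $z\in\cY$ lies in $(I+\mathcal S)\cY$ if and only if
$\mathcal Sz\in(I+\mathcal S)\mathcal H$. Indeed, $z=(I+\mathcal S)w$ gives
$\mathcal Sz=(I+\mathcal S)\mathcal Sw$, while $\mathcal Sz=(I+\mathcal S)w$
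gives $z=(I+\mathcal S)(z-w)$. Hence $(I+\mathcal S)\cY$ is closed and of
finite codimension in $\cY$. So is the range of $\Lambda_0$, which contains it.

For $u\in C^\infty(\Ob)$ put $v:=u-\mathcal R\Lambda_0u$. Then
$(Av,Vv)=-\mathcal S\Lambda_0u$ and $Bv=UAv+Vv$. Thus $\|v\|_{s+2q}$ and every
$C^\infty$ seminorm of $Av$ and $Bv$ are $\lesssim\|u\|_{s+2q}$. By
\eqref{apriori} and density, $I-\mathcal R\Lambda_0$ is smoothing on
$E^{s+2q}(\Omega)$. This proves the last assertion of the lemma. In particular
$\ker\Lambda_0\subset C^\infty(\Ob)$, and \eqref{BUV} gives $\ker\Lambda_0=N$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}
\textbf{Sufficiency.} Suppose that $X^\infty$ is dense in $X$ and that
\eqref{crit} holds. The identity map of $X^\infty$ extends to a bounded map
$X\to E^s(\Omega)$. This map is the inclusion, because both spaces are
continuously embedded in $\mathcal D'(\Omega)$. Likewise $U$ extends to a
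bounded operator $\overline U:X\to\cG$. The map
$\mathcal U(f,g):=(f,g+\overline Uf)$ is an automorphism of $\cX$, and it maps
$\cX^\infty$ onto itself.

We have $D_{A,X}=\Lambda_0^{-1}(\cX)$. The operator
$$\Lambda:=\mathcal U\Lambda_0:D_{A,X}\to\cX$$
is bounded and, by \eqref{BUV}, equals $(A,B)$ on $D^\infty_{A,X}$. This proves
(ii). By Lemma~\ref{lem3}, its kernel is $N$, its range
$\mathcal Z:=\mathcal U(\cX\cap\operatorname{ran}\Lambda_0)$ is closed and of
finite codimension in $\cX$, and
\begin{equation}\label{reg}
\Lambda u\in\cX^\infty\ \Longrightarrow\ u\in D^\infty_{A,X}.
\end{equation}
The dense subspace $\cX^\infty$ is mapped onto the finite-dimensional quotient
$\cX/\mathcal Z$. So $\mathcal Z$ has a complement
$\mathcal Q\subset\cX^\infty$, which proves (iii).

For (i) we argue as in \cite[Sec.~4]{Mu}. The projection $\Pi$ onto
$\mathcal Z$ along $\mathcal Q$ is continuous and preserves $\cX^\infty$. Given
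$u\in D_{A,X}$, choose $z_\nu\in\cX^\infty$ tending to $\Lambda u$. Then
$\Pi z_\nu\to\Lambda u$. By the open mapping theorem there are $u_\nu\to u$ in
$D_{A,X}$ with $\Lambda u_\nu=\Pi z_\nu$. They are smooth by \eqref{reg}.

\textbf{Range and index.} By \eqref{reg},
$\mathcal Z\cap\cX^\infty=\cX^\infty\cap(A,B)C^\infty(\Ob)$, and this is the
common kernel of $M_X$. Hence $M_X$ is the dual of
$\cX^\infty/(\mathcal Z\cap\cX^\infty)\cong\cX/\mathcal Z$. Composing its
elements with the quotient map $\cX\to\cX/\mathcal Z$ gives their continuous
extensions. The common kernel of these is $\mathcal Z$, and
$\operatorname{codim}\mathcal Z=\dim M_X$.

\textbf{Necessity.} Let $X$ be admissible, and let
$\mathcal Q\subset\cX^\infty$ be the complement in (iii). By the open mapping
theorem, for every $f\in X$ we can write
$$(f,0)=\Lambda u+(f_1,g_1),\qquad(f_1,g_1)\in\mathcal Q,\qquad
\|u\|_{D_{A,X}}+\|f_1\|_X\lesssim\|f\|_X.$$
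Since $f=Au+f_1$, property (i) shows that $X^\infty$ is dense in $X$.

Now let $f\in X^\infty$, so that $f_0:=Au\in X^\infty$. The function $f_1$ lies
in a fixed finite-dimensional subspace of $X^\infty$, where \eqref{crit} is
trivially true. Also $\|f_0\|_s\lesssim\|u\|_{s+2q}$. It remains to estimate
$Uf_0$, and we may assume $f_0\ne0$. By the sufficiency part, the
one-dimensional space $\mathbb Cf_0$ is admissible. So there are smooth
$u_\nu\to u$ in $E^{s+2q}(\Omega)$ with $Au_\nu=\lambda_\nu f_0$ and
$\lambda_\nu\to1$. These functions belong to $D^\infty_{A,X}$ and converge to
$u$ in $D_{A,X}$. By \eqref{BUV}, (ii) and the boundedness of $V$,
$$|\lambda_\nu|\,\|Uf_0\|_{\cG}=\|Bu_\nu-Vu_\nu\|_{\cG}
\lesssim\|u_\nu\|_{D_{A,X}},$$
with a constant independent of $f$ and $\nu$. Letting $\nu\to\infty$, we get
$\|Uf_0\|_{\cG}\lesssim\|f\|_X$, and \eqref{crit} follows. \qed

\subsection{Separation of the moments}
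Let $\mathfrak A$ be the algebra of finite linear combinations of the operators
$\Phi^*$, $\Phi\in\mathfrak G$, with constant coefficients. Write
$T_1\equiv T_2$ if $T_1-T_2$ has class $i_0$.

\begin{lemma}\label{lem4}
Let $i_0\le i\le\ell\le-1$. There are finitely many $S_\nu\in\Psi^{i-\ell}$ and
$W_\nu\in\mathfrak A$ such that
$$\gamma_i\equiv\sum_\nu S_\nu TW_\nu$$
for every $T\in\cT^\ell$ of class $\ell+1$ with $c_\ell(T)=I$. Both sides
belong to $\cT^i$.
\end{lemma}

\begin{proof}
All trace operators in this proof have class $0$, so they have the form $K'$.
The transpose of $\Phi^*$ is $\Phi_*v=w_\Phi\cdot(v\circ\Phi^{-1})$, with a
smooth positive Jacobian $w_\Phi$, and $K'\Phi^*=(\Phi_*K)'$. The map $\Phi_*$
preserves each $\cP^d$, by Proposition~\ref{p1}, and it preserves the order of
vanishing on $\Gamma$. Thus right multiplication by $\mathfrak A$ preserves
order and class. The relation $\equiv$ therefore survives such multiplication,
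as it does left multiplication by pseudodifferential operators.

\emph{Step 1.} Choose $\Theta\in\mathfrak G$ with $\Theta(y,t)=(y,2t)$ near
$\Gamma$. There $\Theta_*v(y,t)=\frac12v(y,t/2)$, whence
$c_b(K'\Theta^*)=2^bc_b(K')$. Let $p_i$ be a polynomial with
$p_i(2^b)=\delta_{ib}$ for $i_0\le b\le\ell$, and put
$\Pi_i:=p_i(\Theta^*)\in\mathfrak A$. Then
\begin{equation}\label{sep}
K'\Pi_i\equiv c_i(K')\gamma_i\quad\text{whenever $K'$ has class $\ell+1$.}
\end{equation}
In particular $\gamma_\ell\equiv T\Pi_\ell$, which settles the case $i=\ell$.

\emph{Step 2.} Let $i_0<i\le\ell$ and $k:=-i-1$. By \eqref{L} and the
definition of the coefficients,
\begin{equation}\label{next}
c_{i-1}(\gamma_i\Phi^*)=-(\gamma_{k+1}\Phi_*L_k)',\qquad\Phi\in\mathfrak G.
\end{equation}
For a real vector field $Y$ on $\Gamma$, define $\Phi_Y\in\mathfrak G$ by
$\Phi_Y(y,t):=(\exp(t\zeta(t)Y)y,\,t)$ in the collar and as the identity
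elsewhere. Choose also $\Xi\in\mathfrak G$ with $\Xi(y,t)=(y,t+t^2)$ near
$\Gamma$. The Taylor series of $L_kh$ at $t=0$ is just $t^kh/k!$. Therefore
\begin{align*}
(\Phi_Y)_*L_kh&=\frac{t^k}{k!}\bigl(h+tY'h+O(t^2)\bigr),\\
\Xi_*L_kh&=\frac{(t-t^2)^k}{k!}(1-2t)h+O(t^{k+2})
=\frac{t^k}{k!}\bigl(h-(k+2)th+O(t^2)\bigr).
\end{align*}
In the first case the coefficient \eqref{next} is $-(k+1)Y=iY$. In the second
it is $(k+1)(k+2)=i(i-1)$. By \eqref{sep},
\begin{equation}\label{two}
\gamma_i\Phi_Y^*\Pi_{i-1}\equiv iY\gamma_{i-1},\qquad
\gamma_i\Xi^*\Pi_{i-1}\equiv i(i-1)\gamma_{i-1}.
\end{equation}

\emph{Step 3.} Take finitely many real vector fields $Y_a$ that span each
tangent space of $\Gamma$. The operator $\mathcal L:=I+\sum_aY_a'Y_a$ is
elliptic and positive definite. Hence both $\mathcal L^{-1}$ and
$\mathcal L^{-1}Y_a'$ belong to $\Psi^{-1}$. As $i\le-1$, the numbers $i$ and
$i(i-1)$ are nonzero, and \eqref{two} yields
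$$\gamma_{i-1}\equiv\frac1{i(i-1)}\mathcal L^{-1}\gamma_i\Xi^*\Pi_{i-1}
+\frac1i\sum_a\mathcal L^{-1}Y_a'\gamma_i\Phi_{Y_a}^*\Pi_{i-1}.$$
Substituting the representation of $\gamma_i$, we obtain one for
$\gamma_{i-1}$, with left factors in $\Psi^{i-1-\ell}$. The lemma follows by
descending induction.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}
Since $U_{j,i}$ has order at most $m_j-2q-i$, we have
$|U_{j,i}\gamma_if|_{s+2q-m_j}\lesssim|\gamma_if|_{s-i}$. So Condition
I$_{s,\ell}$ implies \eqref{crit} for every problem with $m-2q\le\ell$. The
first assertion follows from Theorem~\ref{th1}.

Let $\mathfrak F$ consist of the identity and of the diffeomorphisms that occur
in the operators $W_\nu$ of Lemma~\ref{lem4} for $i_0\le i\le\ell$. The
substitution $u\mapsto\Phi^*u$ shows that $X$ is admissible for
$(A_\Phi,B_\Phi)$ if and only if $\Phi^*X$, with the transported quasi-norm, is
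admissible for $(A,B)$. If $X$ is invariant, then $\Phi^*X=X$, and the
quasi-norms are equivalent by the closed graph theorem. Thus (b) implies (a).

Assume (a). By Theorem~\ref{th1}, $X^\infty$ is dense in $X$ and
$\|f\|_s\lesssim\|f\|_X$. If $i_0>\ell$, nothing more is required. Otherwise
choose $j$ with $m_j=m$. By normality, $B_{j,m}$ is a nowhere vanishing
function, and by \eqref{div} so is $U_{j,\ell}=B_{j,m}/A_{2q}(0)$. The operator
$T:=U_{j,\ell}^{-1}U_j$ therefore satisfies the hypotheses of Lemma~\ref{lem4}.
Theorem~\ref{th1}, applied to $\Phi^*X$, gives
$$|T\Phi^*f|_{s-\ell}\lesssim\|f\|_X,\qquad f\in X^\infty,\quad
\Phi\in\mathfrak F.$$
For $i_0\le i\le\ell$, Lemmas~\ref{lem4} and~\ref{lem1} now yield
$$|\gamma_if|_{s-i}\lesssim\sum_\nu|TW_\nu f|_{s-\ell}+\|f\|_s\lesssim\|f\|_X.$$
This is Condition I$_{s,\ell}$. \qed

\section{Proofs of Theorems \ref{th3}--\ref{th5} and the corollaries}\label{sec5}

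\subsection{Proof of Theorem~\ref{th3}}
Since $\mu$ has a smooth positive density, we may replace $(f,v)_\Omega$ by
$\langle f,v\rangle$ in \eqref{dual}. The dual of $E^s(\Omega)$ is the space of
elements of $E_*^{-s}(\R^n)$ supported in $\Ob$, and $C_0^\infty(\Omega)$ is
dense in it. The dual of $\partial E^\sigma$ is $\partial E_*^{1-\sigma}$.

Assume \eqref{dual}. Taking $v\in C_0^\infty(\Omega)$, we get
$\|f\|_s\lesssim\|f\|_X$. Taking $v=L_ih$ with $i\ge k$, we get
$$|\langle\gamma_{-i-1}f,h\rangle|=|\langle f,L_ih\rangle|
\lesssim\|f\|_X\|h\|_{\partial E_*^{-s-i}}.$$
Hence $|\gamma_{-i-1}f|_{s+i+1}\lesssim\|f\|_X$, and Condition I$_{s,\ell}$
holds.

Conversely, assume this condition, with $E=H_p$ and $s-1/p\notin\Z$. For $v$ as
in \eqref{dual} write
$$v=v_0+\sum_{k\le i<-s-1/p'}L_i\gamma_iv.$$
By Proposition~\ref{p2}, the norms of these $\gamma_iv$ in
$\partial E_*^{-s-i}$ and of $v_0$ in $H^{-s}_{p'}(\Omega)$ are
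$\lesssim\|v\|_{H^{-s}_{p'}(\Omega)}$. All traces $\gamma_iv_0$ with
$0\le i<-s-1/p'$ vanish, and $-s-1/p'$ is a noninteger greater than $-1$.
Therefore
$\|\cO v_0\|_{H^{-s}_{p'}(\R^n)}\lesssim\|v_0\|_{H^{-s}_{p'}(\Omega)}$
\cite[Secs.~2.10.3, 4.3.2, 4.7.1]{T1}. It follows that
$$|\langle f,v\rangle|\lesssim\Bigl(\|f\|_s+
\sum_{k\le i<-s-1/p'}|\gamma_{-i-1}f|_{s+i+1}\Bigr)\|v\|_{H^{-s}_{p'}(\Omega)},$$
which gives \eqref{dual}. \qed

\subsection{A Fourier estimate}
For $\beta\ge0$, the function $t\mapsto t_+^\beta\zeta(t)\vartheta(t\xi)$ has
the form $\langle\xi\rangle^{-\beta}x_+^\beta G_\xi(x)$ with
$x=\langle\xi\rangle t$. The support and each derivative of $G_\xi$ are bounded
uniformly in $\xi$. So its Fourier transform in $t$ is
$O\bigl((\langle\xi\rangle+|\tau|)^{-\beta-1}\bigr)$. Applying this in each
chart with $\beta=k+\delta$, we obtain
\begin{equation}\label{four}
\|\cO(\varrho^\delta L_kh)\|^2_{H^{1/\eta}(\R^n)}\lesssim
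\sum_\nu\int_{\R^{n-1}}|\widehat{\chi_\nu h}(\xi)|^2
\int_{\langle\xi\rangle}^\infty\frac{\tau^{-2(k+\delta+1)}}{\eta(\tau)^2}
\,d\tau\,d\xi
\end{equation}
for $h\in C^\infty(\Gamma)$, $k\ge0$, $\delta\ge0$ and $\eta\in\mathrm{OR}$.

\subsection{Proof of Theorem~\ref{th4}}
We first show that
\begin{equation}\label{emb}
\widetilde E^\lambda(\Omega)\subset E^s(\Omega)\ \Longrightarrow\
\partial\widetilde E^{\lambda-i}\hookrightarrow\partial E^{s-i}
\quad\text{for all }i\in\Z.
\end{equation}
The inclusion on the left is continuous by the closed graph theorem. Take $V$
and $K$ for the Dirichlet problem for the Laplacian, with $s-2$ in place of
$s$. Then $VK$ is bounded along the chain
$\partial\widetilde E^\lambda\to\widetilde E^\lambda(\Omega)\to
E^s(\Omega)\to\partial E^s$. By \eqref{VK}, this proves \eqref{emb} for $i=0$.
The isomorphisms $\mathcal L^{i/2}\in\Psi^i$, with $\mathcal L$ from the proof
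of Lemma~\ref{lem4}, give the general case.

(a) For $i\le\ell$, Lemma~\ref{lem1} shows that
$\gamma_i:\widetilde E^\lambda(\Omega)\to\partial\widetilde E^{\lambda-i}$ is
bounded. It remains to apply \eqref{emb}.

(b) \textbf{Sufficiency.} Restricting the integral in \eqref{OR} to $[R,2R]$
gives $\psi\lesssim\eta$, so that $X\hookrightarrow E^s(\Omega)$. Let
$i=-k-1\le\ell$. Since $(\tau/R)^{2i}\le(\tau/R)^{2\ell}$ for $\tau\ge R$,
inequality \eqref{OR} holds with $i$ in place of $\ell$. The inner integral in
\eqref{four} with $\delta=0$ is therefore
$\lesssim\langle\xi\rangle^{2i+1}\psi(\langle\xi\rangle)^{-2}$. This is the
squared weight of the dual of $\partial E^{s-i}$. Hence
$$|\langle\gamma_if,h\rangle|\lesssim
\|f\|_{H^\eta(\Omega)}\|\cO L_kh\|_{H^{1/\eta}(\R^n)}
\lesssim\|f\|_X\|h\|_{(\partial E^{s-i})'},$$
and Condition I$_{s,\ell}$ follows.

\textbf{Necessity.} Put $\widetilde E^\sigma:=H^{\eta(\tau)\tau^\sigma}$ and
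$\omega(\tau):=\eta(\tau)\tau^{-\ell}$. Condition I$_{s,\ell}$ gives
$\widetilde E^0(\Omega)\subset E^s(\Omega)$. By Lemma~\ref{lem2},
$\gamma_0=\gamma_\ell\partial_t^{-\ell}+T$, where $T\in\cT^0$ has zero
coefficients. We estimate the first term by Condition I$_{s,\ell}$, and the
second by Lemma~\ref{lem1} and \eqref{emb}. This gives
\begin{equation}\label{tr}
|\gamma_0u|_{s-\ell}\lesssim\|u\|_{H^\omega(\Omega)},\qquad u\in C^\infty(\Ob).
\end{equation}

Let $1\le R<R'$ and $Z:=\int_R^{R'}\omega^{-2}d\tau$. Let $g(t)$ be the
function whose Fourier transform equals $\omega^{-2}$ on $[R,R']$ and zero
elsewhere, so that $g(0)\asymp Z$. Fix a nonzero smooth $\chi$ supported in a
chart on $\Gamma$, and take
$u(y,t):=\zeta(t)\chi(y)e^{\mathrm iRy_1}g(t)$. For $\tau\ge R$ we have
$\omega(\langle(\xi,\tau)\rangle)\lesssim\omega(\tau)\langle\xi-Re_1\rangle^r$
with a fixed $r$. Since $\widehat\chi$ decays rapidly,
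$\|u\|_{H^\omega(\Omega)}^2\lesssim Z$. On the other hand, integration over
$|\xi-Re_1|\le1$ gives $|\gamma_0u|_{s-\ell}\gtrsim Z\psi(R)R^{-\ell-1/2}$. By
\eqref{tr}, $\psi(R)^2R^{-2\ell-1}Z\lesssim1$ uniformly in $R$ and $R'$.
Letting $R'\to\infty$, we obtain \eqref{OR}. \qed

\subsection{Proof of Theorem~\ref{th5}}
Put $r:=-s>0$ and
$\widetilde H^r:=\{w\in H^r(\R^n):\operatorname{supp}w\subset\Ob\}$. This space
is the dual of $H^s(\Omega)$. The set $C_0^\infty(\Omega)$ is dense in both of
them, and hence in $X$. The spaces $\widetilde H^r$ form an interpolation scale
\cite[Sec.~4.3.2]{T1}. We need two facts, which follow from Hardy's inequality
for integer $r$ and then by interpolation for all $r>0$:
\begin{itemize}
\item[(H1)] $\varrho^{-r}w\in L_2(\Omega)$ for every $w\in\widetilde H^r$;
\item[(H2)] a function $a\in C^\infty(\Omega)$ with
$|\partial^\alpha a|\le C_\alpha\varrho^{-|\alpha|}$ for all $\alpha$ is a
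multiplier in $\widetilde H^r$, with norm bounded in terms of the $C_\alpha$.
\end{itemize}

\textbf{Sufficiency.} Under \eqref{weight} we have $\delta>0$, so
$X\hookrightarrow H^s(\Omega)$ by (H2) and duality. Let $k\ge-\ell-1$,
$h\in C^\infty(\Gamma)$ and $w:=\cO(\varrho^\delta L_kh)$. Since
$k+\delta+s+1/2>0$, estimate \eqref{four} with $\eta(\tau)=\tau^s$ gives
$$\|w\|_{\widetilde H^r}\lesssim\|h\|_{H^{r-k-\delta-1/2}(\Gamma)}
\lesssim\|h\|_{H^{r-k-1/2}(\Gamma)}.$$
The functions $w_\varepsilon:=(1-\zeta(t/\varepsilon))w\in C_0^\infty(\Omega)$
tend to $w$ in $\widetilde H^r$ as $\varepsilon\to0$. Indeed, these cutoffs are
uniformly bounded multipliers by (H2), and they tend to the identity on the
dense set $C_0^\infty(\Omega)$. So for $f\in X^\infty$,
$$|\langle f,L_kh\rangle|=\lim_{\varepsilon\to0}
|\langle\varrho^{-\delta}f,w_\varepsilon\rangle|
\lesssim\|f\|_X\|h\|_{H^{r-k-1/2}(\Gamma)}.$$
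This means that $|\gamma_{-k-1}f|_{s+k+1}\lesssim\|f\|_X$.

\textbf{Necessity.} Let $k:=-\ell-1$. For $g\in C_0^\infty(\Omega)$, Condition
I$_{s,\ell}$ gives
$$|\langle g,\varrho^\delta L_k1\rangle|=
|\langle\gamma_\ell(\varrho^\delta g),1\rangle|\lesssim\|g\|_s.$$
Thus $\varrho^\delta L_k1$ coincides in $\Omega$ with an element of
$\widetilde H^r$. As $L_k1\sim t^k/k!$ at $\Gamma$, (H1) forces
$\delta+k-r>-1/2$, which is \eqref{weight}. \qed

\subsection{Proofs of the corollaries}
Under the hypotheses of Corollary~\ref{cor1}, Conditions I$_s$ and I$_{s,-1}$
are equivalent by Theorem~\ref{th3}. Every regular problem has $\ell\le-1$. The
Neumann problem for the Laplacian and its transforms $(A_\Phi,B_\Phi)$ are
regular with $\ell=-1$. So Corollary~\ref{cor1} follows from Theorem~\ref{th2}.

The spaces in Corollary~\ref{cor2} are invariant; for the weighted ones, note
that $(\varrho\circ\Phi)/\varrho$ is smooth and positive on $\Ob$.
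Theorems~\ref{th2}, \ref{th4} and \ref{th5} give the first assertion. Since
$C_0^\infty(\Omega)\subset X^\infty$, we have $N_X^+=\{0\}$, which gives the
index. \qed

\section*{Appendix}

We show that invariance cannot be dropped in Theorem~\ref{th2}(b). Let $E=H$,
$s=-2$ and $A=\Delta$. We construct a Hilbert space that is admissible for the
Neumann problem but not for the Dirichlet problem. By the first assertion of
Theorem~\ref{th2}, such a space violates Condition I$_{-2,-1}$.

Choose $h_\nu\in C^\infty(\Gamma)$, $\nu\ge1$, with disjoint supports and
$\|h_\nu\|_{H^{-1/2}(\Gamma)}=\nu$. Put
$u_\nu(y,t):=h_\nu(y)\zeta(t/\varepsilon_\nu)$, where the numbers
$\varepsilon_\nu\in(0,1/\nu)$ are so small that
$\|u_\nu\|_{L_2(\Omega)}\le2^{-\nu}$. The functions $\Delta u_\nu$ have
disjoint supports. They are nonzero, since a nonzero harmonic function in
$\Omega$ cannot vanish on an open set. Hence
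$$X:=\Bigl\{f=\sum_\nu a_\nu\Delta u_\nu:\ \|f\|_X^2:=\sum_\nu|a_\nu|^2<\infty\Bigr\}$$
is a Hilbert space continuously embedded in $H^{-2}(\Omega)$, and $X^\infty$ is
dense in it.

Let $U$ and $V$ correspond to $B=\gamma_1$. Since $\gamma_1u_\nu=0$, identity
\eqref{BUV} gives $Uf=-V\sum a_\nu u_\nu$ for finite sums. So
$|Uf|_{-1}\lesssim\|f\|_X$ for such sums. For arbitrary $f\in X^\infty$, the
series is locally finite in $\Omega$ and its terms have disjoint supports, so
it converges to $f$ in $L_2(\Omega)$. The operator $U$ has class $0$ and is
continuous on $L_2(\Omega)$ by Lemma~\ref{lem1}. Thus \eqref{crit} holds on all
of $X^\infty$, and $X$ is admissible for the Neumann problem.

Finally, the $u_\nu$ are bounded in $D_{\Delta,X}$, whereas
$\|\gamma_0u_\nu\|_{H^{-1/2}(\Gamma)}=\nu$. So (ii) fails for the Dirichlet
problem.

\begin{thebibliography}{99}

\bibitem{ADM} A. Anop, R. Denk, A. Murach, \emph{Elliptic problems with rough
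boundary data in generalized Sobolev spaces}, Commun. Pure Appl. Anal.
\textbf{20} (2021), 697--735.

\bibitem{BM} L. Boutet de Monvel, \emph{Boundary problems for
pseudo-differential operators}, Acta Math. \textbf{126} (1971), 11--51.

\bibitem{CM1} I. S. Chepurukhina, A. A. Murach, \emph{Elliptic problems in
Besov and Sobolev--Triebel--Lizorkin spaces of low regularity},
arXiv:2108.08741 (2021).

\bibitem{CM2} I. Chepurukhina, A. Murach, \emph{Distribution spaces associated
with elliptic operators}, arXiv:2406.08150 (2024).

\bibitem{G1} G. Grubb, \emph{Pseudo-differential boundary problems in $L_p$
spaces}, Comm. Partial Differential Equations \textbf{15} (1990), 289--340.

\bibitem{G2} G. Grubb, \emph{Functional Calculus of Pseudodifferential Boundary
Problems}, 2nd ed., Birkh\"auser, Boston, 1996.

\bibitem{H} L. H\"ormander, \emph{Linear Partial Differential Operators},
Springer, Berlin, 1963.

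\bibitem{J} J. Johnsen, \emph{Elliptic boundary problems and the Boutet de
Monvel calculus in Besov and Triebel--Lizorkin spaces}, Math. Scand.
\textbf{79} (1996), 25--85.

\bibitem{Ko} A. Kozhevnikov, \emph{Complete scale of isomorphisms for elliptic
pseudodifferential boundary-value problems}, J. London Math. Soc. (2)
\textbf{64} (2001), 409--422.

\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value
Problems and Applications}, Vol.~I, Springer, Berlin, 1972.

\bibitem{Ma} E. Magenes, \emph{Spazi di interpolazione ed equazioni a derivate
parziali}, Atti del Settimo Congresso dell'Unione Matematica Italiana (Genova,
1963), Cremonese, Rome, 1965, 134--197.

\bibitem{MM} V. A. Mikhailets, A. A. Murach, \emph{H\"ormander Spaces,
Interpolation, and Elliptic Problems}, De Gruyter, Berlin, 2014.

\bibitem{Mu} A. A. Murach, \emph{Extension of some Lions--Magenes theorems},
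Methods Funct. Anal. Topology \textbf{15} (2009), 152--167; arXiv:0903.5421.

\bibitem{Ro} Ya. Roitberg, \emph{Elliptic Boundary Value Problems in the Spaces
of Distributions}, Kluwer, Dordrecht, 1996.

\bibitem{Ry} V. S. Rychkov, \emph{On restrictions and extensions of the Besov
and Triebel--Lizorkin spaces with respect to Lipschitz domains}, J. London
Math. Soc. (2) \textbf{60} (1999), 237--257.

\bibitem{T1} H. Triebel, \emph{Interpolation Theory, Function Spaces,
Differential Operators}, North-Holland, Amsterdam, 1978.

\bibitem{T2} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel,
1983.

\end{thebibliography}

\end{document}
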